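# The First Negative Hecke Eigenvalue

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction: Definitions and bounds for the first sign change
2. Basic properties of the integral equation
3. From eigenvalues to the integral equation: Proof of Proposition 1
4. Lower bounds for the extremal solution
5. Excluding a double zero: Proof of Theorem 3
6. Maass forms: Proof of Theorem 4

## 1. Introduction: Definitions and bounds for the first sign change

Let $f$ be a holomorphic newform of weight $k$ on $\Gamma_0(N)$ with trivial character, and put $Q=k^2N$. Its Hecke eigenvalues $\lambda_f(n)$ are real, and we normalize them so that Deligne's bound reads $|\lambda_f(n)|\le d(n)$. We ask:

> *For how long can these eigenvalues remain non-negative?*

Let $n_f$ be the least integer $n\ge1$ with $(n,N)=1$ and $\lambda_f(n)<0$. Two consequences of the Hecke relations should be kept in mind.

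- The integer $n_f$ is a prime power, but need not be prime.
- If $p\nmid N$ and $\lambda_f(p)=2\cos\theta_p$, then $\lambda_f(p^j)=\sin((j+1)\theta_p)/\sin\theta_p$.

**Theorem 1.** *For every such newform, $n_f\ll Q^{12/35}$ with an absolute implied constant.*

Bounding $n_f$ is the analogue for modular forms of Vinogradov's problem on the least quadratic non-residue. The convexity bound leads to $n_f\ll Q^{1/2+\epsilon}$. Iwaniec, Kohnen and Sengupta [3] obtained the exponent $29/60$, and Kowalski, Lau, Soundararajan and Wu [6] reduced this to $9/20$. In 2012 Matomäki [9] reached $3/8$, which is still recorded as the best known exponent in [7]. Ours is $12/35=0.3428\ldots$.

The truth should be much smaller. The Generalized Riemann Hypothesis gives $n_f\ll(\log Q)^2$, and Lamzouri [7] has found forms of level one with $n_f\gg\log k/\log\log k$. We do not prove the expected bound $n_f\ll Q^\epsilon$, which remains open.

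Like its predecessors, our argument benefits from subconvexity.

**Theorem 2.** *Fix $\vartheta,A>0$. Suppose that, for every $\epsilon>0$, the bound*
$$L(\tfrac12+it,f)\ll_\epsilon Q^{\vartheta+\epsilon}(1+|t|)^A \tag{1.1}$$
*holds uniformly over some set of newforms. Then $n_f\ll Q^{48\vartheta/35}$ over that set.*

Theorem 1 is the case $\vartheta=1/4$. For level one, Jutila and Motohashi [5] proved that $L(\frac12+it,f)\ll(k+|t|)^{1/3+\epsilon}$, so we may take $\vartheta=1/6$.

**Corollary 1.** *If $N=1$ then $n_f\ll k^{16/35}$.*

Matomäki's method with the same input gives an exponent just below $1/2$ (see [1]). For general level, any $\vartheta\le\frac14-\frac1{144}$ in (1.1) gives $n_f\ll Q^{1/3}$. We understand that $\vartheta=\frac14-\frac1{120}$ is announced in a recent preprint of Yang [13], but nothing below depends on this.

We now describe the extremal problem behind Theorem 2. Define a non-decreasing function $g$ on $(0,\infty)$ as follows.

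| $t$ | $(0,\frac16]$ | $(\frac16,\frac15]$ | $(\frac15,\frac14]$ | $(\frac14,\frac13]$ | $(\frac13,\frac12]$ | $(\frac12,1]$ | $(1,\infty)$ |
|---|---|---|---|---|---|---|---|
| $g(t)$ | $\min(10t^2,\frac15)$ | $0.268$ | $0.382$ | $0.586$ | $1$ | $2$ | $4$ |

Note that $g(t)\le10t^2$ and $g(t)/t\le4$. Call a measurable function $\chi$ *admissible* if $2-g\le\chi\le2$. To each admissible $\chi$ we attach, in §2, a continuously differentiable solution of
$$u\sigma(u)=\int_0^u\chi(t)\sigma(u-t)\,dt,\qquad \sigma(0)=0,\quad\sigma'(0)=1. \tag{1.2}$$

**Proposition 1.** *Let $U>0$. Suppose that (1.1) holds over a set of newforms on which $n_f/Q^{2\vartheta/U}$ is unbounded. Then there is an admissible $\chi$ for which $\sigma(u)=0$ for all $u\ge U$.*

The method of [6] and [9] amounts to showing that $\sigma$ cannot *reach* zero before the solution for $\chi=2-g$ does, which happens near $u=1.34$. But Proposition 1 requires $\sigma$ to *stay* at zero. Since $\sigma'$ is continuous, $\sigma$ must arrive there with zero slope, and this takes longer.

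**Theorem 3.** *For every admissible $\chi$ we have $\sigma(\frac{35}{24})-\frac3{10}\,\sigma'(\frac{35}{24})>0$.*

**Deduction of Theorem 2.** If Theorem 2 failed, Proposition 1 with $U=35/24$ would give an admissible $\chi$ with $\sigma(U)=\sigma'(U)=0$. This contradicts Theorem 3. ∎

Cancellation beyond the first zero has also been exploited by Li [8], in his work on the least non-split prime in cubic fields. A rough computation, which we have not made rigorous, suggests that a double zero is possible near $u=3/2$. So the argument here is unlikely to go far beyond $35/24$.

The proof of Theorem 2 uses Deligne's bound. For Maass forms, where the Ramanujan conjecture is unknown, the best result we know is Qu's bound $n_f\ll Q^{1/2-\delta}$ with an unspecified $\delta>0$ [12]. A different argument gives an explicit saving.

**Theorem 4.** *Let $f$ be a Hecke–Maass newform on $\Gamma_0(N)$ with trivial character and Laplace eigenvalue $\frac14+t_f^2$, and put $Q=N(1+|t_f|)^2$. Then $n_f\ll Q^{5/12}$.*

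All the arithmetic needed for Theorem 2 is in §3. Theorem 3 is proved in §§4 and 5, which use only §2 and a short tabulated computation. Section 6 may be read directly after §3a.

## 2. Basic properties of the integral equation

### 2a. Constructing and comparing solutions

Equations like (1.2) were introduced into multiplicative number theory by Wirsing. The series solution and the comparison formula below adapt those of Granville and Soundararajan [2, §3].

All functions in §§2, 4 and 5 are extended by zero to negative arguments, and $*$ denotes convolution. Given an admissible $\chi$, put $\nu(t)=(2-\chi(t))/t$ and $\kappa(t)=g(t)/t$, so that $0\le\nu\le\kappa\le4$. Let $J_0(u)=u$ for $u\ge0$, and define
$$\sigma=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\nu^{*j}*J_0. \tag{2.1}$$
As $\nu$ is bounded, this series and its derivative converge locally uniformly. Thus $\sigma\in C^1[0,\infty)$, with $\sigma(0)=0$ and $\sigma'(0)=1$.

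Multiplication by $u$ is a derivation for convolution, and $uJ_0=2*J_0$. Hence $u\sigma=2*\sigma-(t\nu)*\sigma$, which is (1.2). Taking Laplace transforms in (2.1) gives
$$\int_0^\infty\sigma(u)e^{-zu}du=\frac1{z^2}\exp\Big(-\int_0^\infty\nu(t)e^{-zt}dt\Big)\qquad(\operatorname{Re}z>0). \tag{2.2}$$
We write $\sigma_0$ for the solution with $\nu=\kappa$, and call it the *extremal solution*.

**Lemma 2.1.** *For each admissible $\chi$ there is a locally bounded $E\ge0$ such that*
$$\sigma=\sigma_0+E*\sigma_0\qquad\text{and}\qquad tE(t)\le g(t)+(g*E)(t).$$

*Proof.* Put $\mu=\kappa-\nu$ and $E=\sum_{j\ge1}\mu^{*j}/j!$. The first identity follows on expanding $(\mu-\kappa)^{*j}$ in (2.1). The derivation rule gives $tE=t\mu+(t\mu)*E$, and $0\le t\mu\le g$. ∎

### 2b. The extremal solution

The positive measure $dg$ has total mass $4$. It consists of the density $20t$ on $(0,1/\sqrt{50})$, of mass $1/5$, together with atoms
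$$0.068,\ \ 0.114,\ \ 0.204,\ \ 0.414,\ \ 1,\ \ 2\qquad\text{at}\qquad \tfrac16,\ \tfrac15,\ \tfrac14,\ \tfrac13,\ \tfrac12,\ 1.$$
Define
$$q(v)=\frac{\sigma_0(v)}v,\qquad D(v)=\int\sigma_0(v-t)\,dg(t).$$
Differentiating $v\sigma_0=(2-g)*\sigma_0$, we find that
$$\sigma_0'(v)=q(v)-\frac{D(v)}v,\qquad q'(v)=-\frac{D(v)}{v^2},\qquad q(0+)=1. \tag{2.3}$$
So lower bounds for $\sigma_0$ will also control its slope.

## 3. From eigenvalues to the integral equation: Proof of Proposition 1

### 3a. Constraints at the primes

Suppose that $\lambda_f(n)\ge0$ for all $n\le y$ coprime to $N$, and write $t_p=\log p/\log y$. The following observation comes from [6] and [9].

**Lemma 3.1.** *If $p\le y$ and $p\nmid N$ then $2-\lambda_f(p)\le g(t_p)$. This holds for holomorphic forms and for Maass forms.*

*Proof.* We may assume that $\lambda_f(p)=2\cos\theta$ with $0<\theta\le\pi/2$. Put $m=\lfloor1/t_p\rfloor$, and let $j$ be the least integer with $(j+1)\theta>\pi$. Then $(j+1)\theta<2\pi$, so $\lambda_f(p^j)<0$, and therefore $j>m$. Thus $\theta\le\pi/(m+1)$.

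For $m=1,\dots,6$ the numbers $2-2\cos(\pi/(m+1))$ are at most $2$, $1$, $0.586$, $0.382$, $0.268$ and $0.2$. They decrease with $m$, and are always at most $\pi^2/(m+1)^2\le10t_p^2$. ∎

For holomorphic $f$, Deligne's bound now gives
$$0\le2-\lambda_f(p)\le g(t_p)\qquad\text{for all }p\nmid N. \tag{3.1}$$

### 3b. Passing to the limit

Under the hypothesis of Proposition 1 there is a sequence of pairs $(f,y)$, as in §3a, with $y\to\infty$ and $y^{U/2}\ge Q^\vartheta$. Consider the measures
$$\sum_{p\nmid N}\frac{2-\lambda_f(p)}p\,\delta_{t_p}.$$
By (3.1) and Mertens' theorem, a subsequence converges weakly on bounded intervals to $\nu(t)\,dt$, where $0\le\nu\le\kappa$. No mass collects at $0$, because $\sum_{p\le y^\epsilon}t_p^2/p\ll\epsilon^2$. Let $\sigma$ be given by (2.1) for this $\nu$.

Write $L_N$ and $\zeta_N$ for $L(\cdot,f)$ and $\zeta$ with the Euler factors at $p\mid N$ removed. For $\operatorname{Re}s>1$,
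$$\frac{L_N(s)}{\zeta_N(s)^2}=\exp\Big(-\sum_{p\nmid N}\sum_{j\ge1}\frac{2-2\cos j\theta_p}{jp^{js}}\Big).$$
Take $s=1+z/\log y$, with $z$ fixed and $\operatorname{Re}z=1$. Since $2-2\cos j\theta_p\le j^2(2-2\cos\theta_p)\le10j^2t_p^2$, the terms with $j\ge2$ contribute $O(1/\log^2y)$. The primes $p>y^T$ contribute $O(e^{-T})$. Hence the double sum tends to $\int_0^\infty\nu(t)e^{-zt}dt$.

Moreover $\sum_{p\mid N}(\log p)/p\ll\log\log 3N=o(\log y)$, so that $\zeta_N(s)\sim\varphi(N)\log y/(Nz)$. By (2.2),
$$Z_y(z):=\Big(\frac{N}{\varphi(N)\log y}\Big)^2L_N\Big(1+\frac z{\log y}\Big)\longrightarrow\int_0^\infty\sigma(u)e^{-zu}du.$$
On the line $\operatorname{Re}z=1$ the functions $Z_y$ are uniformly bounded, because $|L_N(s)|\le\zeta_N(\operatorname{Re}s)^2$.

Let $\psi$ be smooth with compact support in $(U+\delta,\infty)$, for some $\delta>0$, and put $\Psi(z)=\int\psi(u)e^{zu}du$. Fourier inversion and dominated convergence give
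$$\int\sigma(u)\psi(u)\,du=\lim\frac1{2\pi i}\int_{(1)}Z_y(z)\Psi(z)\,dz.$$
Move the contour to $\operatorname{Re}z=-\frac12\log y$. There $\Psi(z)\ll_B|z|^{-B}y^{-(U+\delta)/2}$ for every $B$. Removing the Euler factors at $p\mid N$ costs $O(N^\epsilon)$, so by (1.1) the integral is
$$\ll Q^{\vartheta+\epsilon}y^{-(U+\delta)/2}\le Q^\epsilon y^{-\delta/2}.$$
This tends to zero if $\epsilon$ is small enough. Thus $\sigma$ vanishes on $(U,\infty)$, and so on $[U,\infty)$ by continuity. ∎

## 4. Lower bounds for the extremal solution

From now on $U=35/24$ and $J_j=\kappa^{*j}*J_0$. Each $J_j$ is convex, and
$$J_1(u)=u\int_0^u\kappa(t)\,dt-\int_0^ug(t)\,dt$$
is an elementary function. It is easily evaluated from the following values.

| $u$ | $1/6$ | $1/5$ | $1/4$ | $1/3$ | $1/2$ | $1$ |
|---|---|---|---|---|---|---|
| $\int_0^u\kappa$ | 0.132850 | 0.181713 | 0.266953 | 0.435535 | 0.841000 | 2.227294 |
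| $\int_0^ug$ | 0.014477 | 0.023410 | 0.042510 | 0.091344 | 0.258010 | 1.258010 |

### 4a. Truncating the series

**Lemma 4.1.** *On $[0,U]$ we have $\sigma_0\ge J_0-J_1$ and $\sigma_0\ge J_0-J_1+\frac12J_2-\frac16J_3$.*

*Proof.* By convexity, $J_j(u-t)\le(1-t/u)J_j(u)$ for $0\le t\le u$. Integrating against $\kappa$ gives $J_{j+1}(u)\le J_j(u)J_1(u)/u$. Also $J_1(u)/u\le J_1(U)/U<2$. So the terms $J_j(u)/j!$ decrease from $j=1$ onwards, and the lemma is the usual estimate for an alternating series. ∎

**Lemma 4.2.** *The function $q$ is decreasing on $(0,U]$.*

*Proof.* By (2.3) it suffices to show that $D>0$. The function $\ell(x)=x-J_1(x)$ is concave on $[0,\infty)$, with $\ell(0)=0$ and $\ell(1)>0.03$. So $\sigma_0\ge\ell>0$ on $(0,1]$, and $D>0$ there.

For $1\le v\le U$ we have $D(v)\ge\int\ell(v-t)\,dg(t)$. The right side is concave in $v$ and positive at $v=1$. To evaluate it at $v=U$, note that
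$$\ell(U-1)>0.329,\qquad\ell(U-\tfrac12)>0.08,\qquad\ell(U-\tfrac13)>-0.153,$$
and that $\ell>-0.9$ on $[0,U]$. So it exceeds $0.658+0.08-0.414(0.153)-0.586(0.9)>0$. ∎

### 4b. Seven values of $q$

**Lemma 4.3.** *The following lower bounds hold.*

| $v$ | $11/24$ | $23/24$ | $27/24$ | $29/24$ | $31/24$ | $33/24$ | $35/24$ |
|---|---|---|---|---|---|---|---|
| $q(v)\ge$ | 0.724 | 0.250 | 0.135 | 0.078 | 0.024 | −0.026 | −0.070 |

*Proof.* For $i\ge0$ put
$$a_i=\int_0^\infty\kappa(t)\max(0,1-|12t-i|)\,dt=12\Big(J_1\big(\tfrac{i+1}{12}\big)-2J_1\big(\tfrac i{12}\big)+J_1\big(\tfrac{i-1}{12}\big)\Big).$$
Then $\sum_ia_iF(i/12)$ is the integral against $\kappa$ of the piecewise linear interpolant of $F$. If $F$ is convex, this is at least $\int F\kappa$. Let $u_j=(2j+1)/24$, and define
$$b_j=J_1(u_j),\qquad c_j=\sum_{i\le j}a_ib_{j-i},\qquad d_j=\sum_{i\le j}a_ic_{j-i}.$$
Applying this remark twice gives $J_2(u_j)\le c_j$ and $J_3(u_j)\le d_j$.

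We also need a lower bound for $J_2(u_j)$. Take $F(t)=J_1(u_j-t)$, so that $F''(t)=\kappa(u_j-t)$. Let $\alpha_i$ be the essential supremum of $\kappa$ on $[\frac i{12},\frac{i+1}{12}]$, and $\beta_i$ that on $[\frac{2i-1}{24},\frac{2i+1}{24}]$. On the $i$-th cell the interpolant exceeds $F$ by at most $\frac12\beta_{j-i}(t-\frac i{12})(\frac{i+1}{12}-t)$. Hence
$$c_j-J_2(u_j)\le12^{-4}\sum_{i\le j}\alpha_i\beta_{j-i}.$$
From the definition of $g$ one finds $\sum_{i\le17}\alpha_i^2<150$ and $\sum_{i\le17}\beta_i^2<160$. By Cauchy's inequality the error is at most $160/12^4<0.0078$ for $j\le17$. Lemma 4.1 therefore gives
$$\sigma_0(u_j)\ge S_j-0.0039,\qquad\text{where}\quad S_j=u_j-b_j+\tfrac12c_j-\tfrac16d_j.$$
The required numbers are listed below, each with error less than $10^{-4}$.

| $j$ | $a_j$ | $b_j$ | $c_j$ | $d_j$ | $S_j$ |
|---|---|---|---|---|---|
| 0 | 0.01157 | 0.00012 | 0.00000 | | |
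| 1 | 0.06883 | 0.00326 | 0.00005 | | |
| 2 | 0.11836 | 0.01451 | 0.00041 | | |
| 3 | 0.15652 | 0.03728 | 0.00183 | | |
| 4 | 0.19597 | 0.07448 | 0.00568 | | |
| 5 | 0.20135 | 0.12923 | 0.01397 | 0.00084 | 0.33594 |
| 6 | 0.24650 | 0.20091 | 0.02940 | | |
| 7 | 0.28670 | 0.29654 | 0.05528 | | |
| 8 | 0.25065 | 0.41447 | 0.09586 | | |
| 9 | 0.22268 | 0.55204 | 0.15598 | | |
| 10 | 0.20034 | 0.70719 | 0.24048 | | |
| 11 | 0.18207 | 0.87824 | 0.35408 | 0.07650 | 0.24438 |
| 12 | 0.24796 | 1.06551 | 0.50090 | | |
| 13 | 0.30800 | 1.27772 | 0.68503 | 0.19910 | 0.15662 |
| 14 | 0.28596 | 1.51464 | 0.91146 | 0.30248 | 0.09901 |
| 15 | 0.26686 | 1.77457 | 1.18540 | 0.44451 | 0.03572 |
| 16 | 0.25016 | 2.05601 | 1.51214 | 0.63452 | −0.03070 |
| 17 | 0.23543 | 2.35768 | 1.89710 | 0.88306 | −0.09797 |

Subtracting $0.004$ from the last column and dividing by $u_j$ proves the lemma. ∎

### 4c. The two ends of the interval

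**Lemma 4.4.** *For $0<v\le0.3$ we have $D(v)\ge\frac52v^3$ and $0.85\le q(v)\le1-\frac54v^2$.*

*Proof.* In this range $\int_0^vg\ge2.65v^3$. This is clear for $v\le1/\sqrt{50}$. Beyond that point the difference of the two sides is piecewise concave, so it suffices to check $v=\frac16,\frac15,\frac14,0.3$.

Since $g(t)\le10t^2$ and $J_1'(t)\le5t^2$, Lemma 4.1 gives
$$D(v)\ge\int_0^vg-(J_1'*g)(v)\ge2.65v^3-\tfrac53v^5\ge\tfrac52v^3.$$
The upper bound for $q$ now follows from (2.3). The lower bound follows from $J_1(v)\le\frac53v^3$. ∎

**Lemma 4.5.** *For $0\le x\le1/3$ we have $D(U-x)\ge0.979-1.8x$.*

*Proof.* Let $m(t)$ be the best lower bound for $q(U-t)$ supplied by Lemmas 4.2 and 4.3. Since $q$ decreases, $\sigma_0(U-x-t)\ge(U-x-t)m(t)$ for $0\le t\le1$. Hence
$$D(U-x)\ge\int(U-t)m(t)\,dg(t)-x\int m(t)\,dg(t).$$
Split the continuous part of $dg$ at $t=1/12$. The first integral is at least
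$$2\cdot\tfrac{11}{24}(0.724)+\tfrac{23}{24}(0.25)+0.414\cdot\tfrac98(0.135)+0.204\cdot\tfrac{29}{24}(0.078)+0.182\cdot\tfrac54(0.024)$$
$$-\,0.1306\cdot\tfrac{11}8(0.026)-0.0695\cdot\tfrac{35}{24}(0.07)>0.979.$$
The second is at most $1.448+0.25+0.056+0.016+0.005<1.8$. ∎

## 5. Excluding a double zero: Proof of Theorem 3

Put $\tau=0.3$ and $K=\sigma_0-\tau\sigma_0'$. Lemma 2.1 and (2.3) show that
$$\sigma(U)-\tau\sigma'(U)=K(U)+(K*E)(U), \tag{5.1}$$
$$K(v)=(v-\tau)q(v)+\frac\tau vD(v). \tag{5.2}$$
If $K$ were positive we would be done, but $K$ is negative near $0$. Thus the danger is that $E$ is large just before $U$.

The inequality in Lemma 2.1 limits this. It bounds $E$ near $U$ in terms of its earlier values, and those enter (5.1) with a positive sign. We shall choose a weight $W$ which covers the negative part of $K$, and then check that the positive part can pay for it.

### 5a. The weight

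The polynomial $w(v)=0.3-v-\frac98v^2+2v^3$ decreases on $[0,\tau]$, and vanishes at a point between $0.259$ and $0.26$. Let $W=\max(w,0)$ on $[0,\tau]$, and $W=0$ elsewhere. Define
$$G(x)=\int_0^x\frac{W(r)}{U-r}\,dr,\qquad H(v)=(G'*g)(v)=\int G(v-t)\,dg(t).$$
Direct integration gives $\int W<0.0399$ and $\int rW(r)\,dr<0.0035$. On the support of $W$ we have $W(r)\le\tau-r$ and
$$\frac1{U-r}\le\frac1U+\frac r{U(U-0.26)}.$$
Consequently
$$G'\le\frac\tau U<0.206,\qquad G<0.0294,\qquad H<0.1176. \tag{5.3}$$

**Proposition 5.1.** *We have $K+W\ge H$ on $(0,U]$, and $K(U)>H(U)$.*

We prove this in §§5b–5d.

### 5b. The range $0<v\le\tau$

Here $H(v)\le0.206\cdot\frac{10}3v^3\le\frac34v^3$. By (5.2) and Lemma 4.4,
$$K(v)-H(v)\ge-(\tau-v)\big(1-\tfrac54v^2\big)+\tfrac34v^2-\tfrac34v^3=-w(v)\ge-W(v).$$

### 5c. The range $\tau\le v\le9/8$

Here $q(v)>0$, so (5.2) gives $K(v)\ge\frac4{15}D(v)$. Comparing the definitions of $D$ and $H$, it suffices to show that $\frac4{15}\sigma_0(x)\ge G(x)$ for $0\le x\le9/8$.

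If $x\le0.3$ then $\frac4{15}\sigma_0(x)\ge\frac4{15}(0.85)x\ge0.206x\ge G(x)$. If $0.3\le x\le9/8$, then Lemmas 4.2 and 4.3 give
$$\sigma_0(x)\ge\min\big(0.3(0.724),\ \tfrac{11}{24}(0.25),\ \tfrac{23}{24}(0.135)\big)>0.114,$$
and $\frac4{15}(0.114)>0.0294$.

### 5d. The range $9/8\le v\le U$

By (5.3) it is enough to show that $K(v)\ge0.12$. If $v\le29/24$, Lemmas 4.2, 4.3 and 4.5 give
$$K(v)\ge0.825(0.078)+\tfrac{24}{29}(0.3)(0.379)>0.15.$$
Otherwise write $v=U-x$ with $0\le x\le1/4$. By (2.3) and Lemma 4.5,
$$q(v)\ge-0.07+\frac{0.979x-0.9x^2}{U^2}\ge-0.07+0.35x.$$
Inserting this in (5.2), we obtain
$$K(v)\ge(U-\tau-x)(-0.07+0.35x)+\frac\tau U(0.979-1.8x)\ge0.1203+0.105x-0.35x^2\ge0.12.$$
This proves Proposition 5.1. ∎

### 5e. Completing the proof of Theorem 3

Apply the inequality of Lemma 2.1 at $t=U-r$, and integrate against $W(r)/(U-r)$. This gives
$$(W*E)(U)\le H(U)+(H*E)(U).$$
Combining this with (5.1), we deduce that
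$$\sigma(U)-\tau\sigma'(U)\ge K(U)-H(U)+\big((K+W-H)*E\big)(U).$$
The right side is positive by Proposition 5.1, since $E\ge0$. ∎

## 6. Maass forms: Proof of Theorem 4

Without the Ramanujan conjecture we have no pointwise substitute for (3.1) when $p>y$. We avoid these primes by using the explicit formula with a test function of the type that Odlyzko and Poitou used for discriminant bounds (see [10, 11]). Li [8] made similar use of the zeros for non-split primes.

### 6a. An upper bound from the explicit formula

Let $F$ be the autocorrelation of the function $1+6x(1-x)$ on $[0,1]$, normalized so that $F(0)=1$. Then $F$ is even and supported on $[-1,1]$, and both $F$ and its Fourier transform are non-negative. Explicitly,
$$F(t)=1-\frac{5t+60t^2-50t^3+6t^5}{21}\qquad(0\le t\le1).$$
For $y\ge3$ put
$$\Phi(v)=\frac{F(v/\log y)}{\cosh(v/2)},\qquad\tilde\Phi(s)=\int\Phi(v)e^{(s-1/2)v}dv.$$
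On the lines $\operatorname{Re}s=0$ and $\operatorname{Re}s=1$, the real part of $\tilde\Phi$ is the Fourier transform of $F(v/\log y)$. By the maximum principle, $\operatorname{Re}\tilde\Phi\ge0$ throughout the critical strip. Also $\tilde\Phi(\frac12+it)\ll(1+t^2)^{-1}$ uniformly in $y$, since the total variation of $\Phi'$ is bounded.

Write $-L'/L(s,f)=\sum\Lambda_f(n)n^{-s}$ and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and let $\eta\in\{0,1\}$ be the parity of $f$. The explicit formula (see [4, §5.5] and [10]) states that
$$\sum_\rho\tilde\Phi(\rho)+2\sum_n\frac{\Lambda_f(n)}{\sqrt n}\Phi(\log n)=\log N+\frac1\pi\int\tilde\Phi(\tfrac12+it)\sum_\pm\operatorname{Re}\frac{\Gamma_{\mathbb R}'}{\Gamma_{\mathbb R}}(\tfrac12+\eta+it\pm it_f)\,dt,$$
where $\rho$ runs over the non-trivial zeros of $L(s,f)$.

We have $\frac1{2\pi}\int\tilde\Phi(\frac12+it)\,dt=1$. By Stirling's formula and Selberg's bound $|\operatorname{Im}t_f|\le1/4$, the right side is therefore at most $\log Q+O(1)$. Discarding the zeros, we obtain
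$$4\sum_{n\le y}\frac{\Lambda_f(n)}{n+1}F\Big(\frac{\log n}{\log y}\Big)\le\log Q+O(1). \tag{6.1}$$

### 6b. Completing the proof of Theorem 4

Suppose that $y\ge Q^{5/12}$, and that $\lambda_f(n)\ge0$ for all $n\le y$ coprime to $N$. We show that $y$ is bounded.

If $p\le y$ and $p\nmid N$, the two Satake parameters have product $1$ and non-negative sum. So they either lie on the unit circle or are both positive. If $p\mid N$ then $|\lambda_f(p)|\le1$. In either case $\Lambda_f(p^j)\ge-2\log p$.

Hence the higher prime powers contribute at least $-O(1)$ to (6.1), and omitting the primes dividing $N$ costs $O(\log\log3N)$. By Lemma 3.1 and Mertens' theorem, the left side of (6.1) is at least $(4I+o(1))\log y$, where
$$I=\int_0^1F(t)(2-g(t))\,dt.$$
The moments $M_j=\int_0^1t^j(2-g(t))\,dt$ satisfy
$$M_0>0.741,\quad M_1<0.159,\quad M_2<0.0484,\quad M_3>0.017,\quad M_5<0.003.$$
Therefore $I=M_0-(5M_1+60M_2-50M_3+6M_5)/21>0.604$. Now (6.1) yields
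$$(2.416+o(1))\log y\le\log Q+O(1)\le2.4\log y+O(1),$$
so $y$ is bounded, as required. ∎

## References

[1] A. Ghosh and P. Sarnak, *Real zeros of holomorphic Hecke cusp forms*, J. Eur. Math. Soc. 14 (2012), 465–487.

[2] A. Granville and K. Soundararajan, *The spectrum of multiplicative functions*, Ann. of Math. 153 (2001), 407–470.

[3] H. Iwaniec, W. Kohnen and J. Sengupta, *The first negative Hecke eigenvalue*, Int. J. Number Theory 3 (2007), 355–363.

[4] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[5] M. Jutila and Y. Motohashi, *Uniform bound for Hecke L-functions*, Acta Math. 195 (2005), 61–115.

[6] E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, *On modular signs*, Math. Proc. Cambridge Philos. Soc. 149 (2010), 389–411.

[7] Y. Lamzouri, *An omega result for the least negative Hecke eigenvalue*, arXiv:2602.08985.

[8] X. Li, *The smallest prime that does not split completely in a number field*, arXiv:1003.5718.

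[9] K. Matomäki, *On signs of Fourier coefficients of cusp forms*, Math. Proc. Cambridge Philos. Soc. 152 (2012), 207–222.

[10] J.-F. Mestre, *Formules explicites et minorations de conducteurs de variétés algébriques*, Compositio Math. 58 (1986), 209–232.

[11] G. Poitou, *Sur les petits discriminants*, Séminaire Delange–Pisot–Poitou 18 (1976/77), exp. 6.

[12] Y. Qu, *Linnik-type problems for automorphic L-functions*, arXiv:0902.0955.

[13] L. Yang, *Symmetric spectral reciprocity for GL(2) and uniform subconvexity*, arXiv:2607.04476.
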